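# A Polynomial Gap Theorem and New Bounds on the Dilation of Finite Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *dilation* $\Delta(P)$ of a finite planar point set $P$ is the infimum of the dilations of all finite triangulations that contain $P$ among their vertices. Klein and Kutz proved that $\Delta(P)>1$ unless $P$ is contained in a triangulation of dilation 1, and they gave a set of dilation larger than 1.0000047. Ebbers-Baumann et al. showed that $\Delta(P)\le 1.1247$ for every $P$.

We improve all three results. Sufficiently fine samples of any closed convex curve have dilation at least $1.03-o(1)$. The gap $\Delta(P)-1$ is bounded below by a fixed power of a simple non-degeneracy parameter of $P$. Finally, every finite point set has dilation at most 1.1.

## 1 Introduction

Suppose that a road network without bridges is to connect a given set of towns. We may build as many junctions as we like, but each junction attracts settlers, who then expect short routes to all other places as well. Two questions arise.

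**(A)** How large a detour is unavoidable in the worst case?

**(B)** If a given set of towns admits no network without detours, how small can the detours be made?

We use the terminology of Klein and Kutz [8]. All graphs are drawn with straight edges.

**Definition 1.** The *dilation* $\delta(G)$ of a plane graph $G$ is the supremum of $d_G(p,q)/|pq|$ over all pairs of distinct vertices, where $d_G$ is the shortest-path distance. For a finite set $P\subset\mathbb R^2$ let
$$\Delta(P):=\inf\{\delta(T)\mid T=(V,E)\text{ a finite triangulation with }P\subseteq V\},$$
and let $\Delta^*:=\sup_P\Delta(P)$.

Question A asks for $\Delta^*$. To our knowledge, the best bounds so far were $1.0000047<\Delta^*\le1.1247$, from [8] and [4]. Our main result is the following.

**Theorem 1.** *Let $P$ contain the corners of a convex polygon, straight angles allowed, that encloses a disk of radius 1 and has sides of length at most $h$. Then $\Delta(P)\ge 1.03-10^{10}h$.*

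In particular, this applies to regular $n$-gons and to evenly spaced points on the boundary of a square. The factor $10^{10}$ is generous, and we make no attempt to keep the number of points small.

**Theorem 2.** *Every finite point set $P$ satisfies $\Delta(P)\le1.1$.*

**Corollary 1.** $1.03\le\Delta^*\le1.1$.

The two bounds on $\Delta^*-1$ now differ by a factor of $10/3$ instead of more than 26000. We do not determine $\Delta^*$ exactly. For Question B we need one more notion.

**Definition 2.** Let $P^0=P$, and obtain $P^{k+1}$ from $P^k$ by adding all intersection points of non-parallel segments with endpoints in $P^k$. The set $P$ is *stabilizing* if $\bigcup_kP^k$ is finite.

The stabilizing sets are the subsets of vertex sets of triangulations of dilation 1. The Gap Theorem of [8] says that all other sets have $\Delta(P)>1$, but it gives no estimate. We provide one.

**Theorem 3 (Polynomial Gap Theorem).** *There is an absolute constant $C$ with the following property. Let $P$ be a non-stabilizing finite set of diameter 1, and let $\mu$ be the least positive distance from a point of $P^4$ to a line through two others. Then $\Delta(P)\ge1+(\mu/2)^C$.*

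### 1.1 Related work

The triangulations of dilation 1 were classified by Eppstein [6]. Ebbers-Baumann et al. [4] introduced $\Delta(P)$. They obtained their upper bound from a periodic triangulation and simultaneous Diophantine approximation. Our proof of Theorem 2 follows their plan with a different triangulation. They also proved a lower bound of 1.00157 for embeddings of an entire closed convex curve.

The lower bound of [8] comes from an infinite descent of nested squares. Theorem 1 rests on a different principle, and looks at a longest edge. The idea that small dilation forces empty regions next to an edge is familiar from the diamond property of Das and Joseph [2] and the exclusion regions of Knauer and Mulzer [9]. For Theorem 3 we use the density theorem of [8] (see also Grüne and Kamali [7]) and the ellipse argument of [8].

Related models behave differently. Without additional vertices, the worst-case dilation is at least 1.4308 [3]. If additional vertices are allowed but only distances between the given points count, any dilation above 1 can be achieved; see [1] for the number of vertices needed.

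### 1.2 Overview

In Section 2 we show that a vertex and an edge create an empty lens behind the edge, which cannot be wider than the longest edge nearby. In Section 3 we deduce that the triangles around a longest edge are thin, and that this forces a large detour. Section 4 proves Theorem 3, and Section 5 proves Theorem 2. The numerical details are collected in the Appendix.

## 2 Empty Regions Around a Longest Edge

Put
$$t=1.03,\qquad \tau=\sqrt{t^2-1}=0.246779\ldots,\qquad L=2.0001 .$$
Let $\mathcal T$ be a finite triangulation of a convex polygon $\Pi$. A *site* is a vertex of $\mathcal T$ or an arbitrary point of $\partial\Pi$. Let $U$ be the disk of radius 100 about the origin. We make the following assumptions, which will turn out to be contradictory.

- **(H1)** The points $a=(-1,0)$ and $b=(1,0)$ are joined by an edge, and every triangle meeting $U$ has sides of length at most $L$.
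- **(H2)** If $p,q\in U$ are sites and the segment $pq$ meets an edge $cd$, then
$$\min\{|pc|+|cq|,\ |pd|+|dq|\}\le\max\{t|pq|,\ 0.05\}.$$

Taking $p=q$ in (H2) shows that an edge in $U$ of length at least 1 does not lie on $\partial\Pi$.

Let $cd$ be such an edge, and let $q$ be a site not on its line $g$, all within distance 10 of the origin. A *mirror at $c$* is a line through $c$ that has $q$ and $d$ strictly on the same side. Mirrors at $d$ are defined likewise. Choose a mirror at each endpoint, let $q_c,q_d$ be the mirror images of $q$, and put $u=|qq_c|$, $v=|qq_d|$.

**Lemma 1.** *Suppose that $\tau^2L/t<u,v\le2$, and that $g$ strictly separates $q$ from*
$$z=q+\frac{v(q-q_c)+u(q-q_d)}{(u+v)\tau^2}.$$
*Then $t(u+v)-|q_cq_d|\le\tau^2L$.*

*Proof.* The set $D_c=\{p:|pq_c|>t|pq|\}$ is an open disk with center $o_c=q+(q-q_c)/\tau^2$ and radius $R_c=tu/\tau^2>L$. It contains $q$ and lies on the same side of the mirror as $q$. Define $D_d,o_d,R_d$ likewise. If the claim fails, then
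$$R_c+R_d-|o_co_d|>L. \tag{1}$$
The lens $K=D_c\cap D_d$ lies in $U$ and meets $g$ only in the open segment $cd$. It contains $z$, which divides $o_co_d$ in the ratio $R_c:R_d$. Let $K^-$ be the part of $K$ beyond $g$.

For $p\in K^-$ the segment $pq$ meets $cd$. Moreover,
$$|pc|+|cq|=|pc|+|cq_c|\ge|pq_c|>t|pq|$$
and $|cq|\ge u/2>0.05$, and the same holds for $d$. By (H2), $K^-$ contains no site. Hence $K^-$ lies in the interior of $\Pi$. Since no triangle crosses $cd$, a triangle that meets $K^-$ has no vertex in $K$.

By (1) and the triangle inequality, we have the following fact.

$(*)$ *A segment of length at most $L$ that meets $o_co_d$ cannot join a point outside $D_c$ to a point outside $D_d$.*

In particular, $cd$ misses $o_co_d$. Thus the segment $I=K\cap o_co_d$, which contains $z$, lies in $K^-$. By (1) and $R_c,R_d>L$, there are points $X,Y\in I$ whose closed $L$-neighborhoods lie in $D_d$ and $D_c$, respectively. They cannot lie in a common triangle, for its vertices would be in $K$.

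Let $e_1,\dots,e_k$ be the edges met on the way from $X$ to $Y$. Consecutive ones share an endpoint. The endpoints of $e_1$ are within distance $L$ of $X$, so they lie in $D_d$ and hence outside $D_c$. If one endpoint of $e_i$ is outside $D_c$, then by $(*)$ the other is in $D_d$, and hence also outside $D_c$. So the endpoints of $e_k$ are outside $D_c$. But they are within distance $L$ of $Y$, a contradiction. □

For a point $q$, let $s(q)\le S(q)$ denote its distances to $a$ and $b$, in increasing order. Suitable choices of mirrors give the next lemma, which is proved in the Appendix.

**Lemma 2.**

1. *A site $q=(x,y)$ with $s(q)\le0.52$ has $|x|>0.92$.*
2. *If $q$ is a site and $s(q)$ lies in one of the following ranges, then $S(q)$ exceeds the value below it.*

| $s(q)$ | $[0.52,0.64]$ | $[0.64,0.95]$ | $[0.95,1.33]$ | $[1.33,1.95]$ |
|---|---|---|---|---|
| $S(q)>$ | $2$ | $2.04$ | $2.14$ | $2.245$ |

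3. *A triangle of $\mathcal T$ within distance 10 of the origin that has a side of length at least $1.84$ also has a side shorter than $0.62$.*

## 3 Forcing a Detour of Three Percent

We first find a vertex a little above $a$.

**Lemma 3.** *There is a vertex $p=a+(-my,\,y)$ with $0.24<y<0.86$ and $|m|<0.339$.*

*Proof.* Starting from $ab$, we follow the positive $y$-axis through $\mathcal T$. We maintain that the current edge $lr$ satisfies
$$x_l<-0.92,\quad y_l\le0.24,\qquad x_r>0,\quad |rb|<1.33. \tag{2}$$
This edge cannot cross $ab$, so an endpoint with $|x|\le0.92$ lies above the $x$-axis. Put $l_0=(-0.92,0.24)$, $s=s(r)$ and $S=S(r)$.

*The current edge has length at least 1.84.* This is clear if $x_r>0.92$. Otherwise $r$ falls under one of the first three columns of Lemma 2(2). Then $y_r>0.24$ and $x_r=(S^2-s^2)/4>0.7$, and
$$|lr|^2\ge|l_0r|^2=S^2-0.16x_r-0.48y_r-0.096\ge S^2-0.2432-0.48s>3.44>1.84^2 .$$
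By Lemma 2(3), the third vertex $w$ of the next triangle is therefore within distance $0.62$ of $r$ or of $l$.

*Suppose $w$ is close to $r$.* Then $x_w>0$ and $|wb|<1.95$, and the next edge is $lw$. We claim that $|wb|<1.33$. The edge $lw$ passes above the origin and has length at most $L$, so $x_w<1.1$ and $y_w>-0.3$. If $|wb|\ge1.33$, it follows that $y_w>0.24$, whence $|l_0w|\le|lw|\le L$. For $o=0.95\,l_0+0.05\,b$ we get
$$|ow|^2=0.95|l_0w|^2+0.05|bw|^2-0.0475|l_0b|^2<1.953^2 .$$
As $|ao|<0.289$, this gives $S(w)<2.245$, contrary to Lemma 2(2). So (2) is preserved.

*Suppose $w$ is close to $l$.* Then $x_w<-0.3$ and $y_w<0.86$, and the next edge is $wr$. If $y_w\le0.24$, then $x_w<-0.92$, since otherwise $S(w)<2$ and Lemma 2 would be violated. So (2) is preserved again.

Since $\mathcal T$ is finite, the last case must eventually occur with $y_w>0.24$. Let $p=w=a+(-my,y)$, and put $\alpha=\angle bap$. It remains to bound $m$.

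If $m\le-0.339$, then $\cos\alpha>0.32$ and $-0.92<x_p<-0.3$. Hence $S(p)>2$ and $s(p)<1.11$. The law of cosines gives $\cos\alpha<s(p)/4<0.28$, a contradiction.

If $m\ge0.339$, then $\alpha>108.7^\circ$ and $x_p<-1.081$. From $|pr|\le L$ we get $x_r<0.92$, so $r$ again falls under one of the first three columns. As $S>2$, we have $\angle bar\le2\arcsin(s/4)$, which is less than $18.5^\circ$, $27.5^\circ$ and $38.9^\circ$ in the three cases. In the first case $\angle par$ is obtuse, and $|pr|^2>2^2+0.24^2$. In the other two, $|pr|>2.04\sin81.2^\circ$ and $|pr|>2.14\sin69.8^\circ$, respectively. Each of these contradicts $|pr|\le L$. □

**Lemma 4.** *Assumptions (H1) and (H2) cannot both hold.*

*Proof.* Take $p$ from Lemma 3. After a half-turn, the same lemma gives a vertex $q=b+(m'Y,-Y)$ with $0.24<Y<0.86$ and $|m'|<0.339$. The segment $pq$ crosses $ab$. We show that $|pa|+|aq|>t|pq|$. By symmetry the same then holds for $b$, contradicting (H2).

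Write $q=a+(X,-Y)$ and $R=|aq|$, so that $X>1.7$ and $R<2.45$. After squaring, the desired inequality reads
$$2yW>(1-t^{-2})(|pa|+R)^2,\qquad\text{where } W=R\sqrt{1+m^2}-mX-Y .$$
We have $1-t^{-2}<0.0575$ and $|pa|<1.056y$, and $y/(1.056y+R)^2$ increases with $y$ in our range. It thus suffices to prove
$$0.48\,W>0.0575\,(R+0.254)^2. \tag{3}$$
Since $W$ decreases with $m$, we have $W\ge1.0558R-0.339X-Y$.

If $R\le2$, Lemma 2 gives $X>1.92$ and $Y\le0.52$. Then $W>0.85$, and (3) holds.

Let $2<R<2.45$. For fixed $R$, the quantity $0.339X+Y$ increases with $Y$, and at $Y=0.86$ we have $X\le R-0.15$. Hence $W\ge0.716R-0.81$. By convexity it is enough to check (3) with this bound at $R=2$ and $R=2.45$. There it reads $0.298\ldots>0.292\ldots$ and $0.453\ldots>0.420\ldots$. □

Now we can prove the main result.

*Proof of Theorem 1.* Let $\Pi$ be the polygon. Suppose that a triangulation $T$ containing $P$ has dilation $\lambda<t-10^{10}h$. Take $\partial\Pi$ together with the parts of the edges of $T$ inside $\Pi$, and complete this graph to a triangulation $\mathcal T$ of $\Pi$ without further vertices.

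Put $\epsilon=10^{-7}$. Choose a triangle of $\mathcal T$ that maximizes
$$\text{diameter}+\epsilon\cdot(\text{distance from }\partial\Pi).$$
(The penalty term is the usual device from Ekeland's variational principle [5].) The maximum is at least $\epsilon$, as a triangle containing the center of the unit disk shows. Let $ab$ be the longest side of the chosen triangle, $\ell$ its length, and $U$ the disk of radius $50\ell$ about its midpoint. A triangle of diameter $\ell'$ that meets $U$ satisfies $\ell'\le\ell+\epsilon(50\ell+\ell')$. So (H1) holds after scaling by $2/\ell$.

To verify (H2), let $pq$ meet an edge $cd$ that is not on $\partial\Pi$. Consider any curve from $p$ to $q$ that runs along edges of $T$ and along $\partial\Pi$. It meets the line through $c$ and $d$, and if it meets the open segment $cd$, it also passes through $c$ or $d$. The function $w\mapsto|pw|+|wq|$ is convex on this line and attains its minimum on $cd$. Hence the curve has length at least $\min\{|pc|+|cq|,|pd|+|dq|\}$.

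If $U$ misses $\partial\Pi$, then all sites in $U$ are vertices of $T$, and (H2) follows. Otherwise $\ell(1+50\epsilon)\ge\epsilon$, so after scaling the sides of $\Pi$ have length at most $h'=4h/\epsilon<0.004(t-\lambda)$. Every site is then a vertex of $T$, or is within $h'/2$ of one along $\partial\Pi$. So there is a curve as above of length at most
$$\lambda|pq|+3h'\le\max\{t|pq|,\ 0.05\}.$$
For an edge $cd$ on $\partial\Pi$, the minimum in (H2) is at most $|pq|+2h'$, which obeys the same bound. Thus (H2) holds, contradicting Lemma 4. □

## 4 A Polynomial Gap for General Point Sets

We use two facts from [8, Section 2]. If $P$ is not stabilizing, then $P^4$ contains five points in convex position. If $Q$ consists of five points in convex position, then $\bigcup_kQ^k$ is dense in the inner pentagon bounded by the diagonals.

*Proof of Theorem 3.* Put $\rho=\mu/2$. All implied constants below are absolute. Let
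$$Q=\{(0,0),\,(1,0),\,(0,1),\,(0,\tfrac12),\,(\tfrac12,\tfrac12)\},$$
a triangle with the midpoints of two sides. Three rounds of crossings produce in turn $(\frac13,\frac13)$, $(\frac14,\frac12)$, and the points $(\frac15,\frac25)$ and $(\frac25,\frac25)$. The last two form a convex pentagon with the last three points of $Q$. So $\bigcup_k Q^k$ is dense in a fixed disk inside the triangle. Move the origin to its center, and let $r_0$ be its radius.

Let $p_1,\dots,p_5$ be a convex pentagon in $P^4$. The diagonals $p_1p_3$ and $p_2p_5$ cross the sides $p_2p_4$ and $p_1p_4$ of the triangle $p_1p_2p_4$, at distance at least $\mu$ from its corners. Rescaling barycentric coordinates therefore gives a projective map $\pi$ that takes $Q$ to this triangle and these two crossings. On the triangles, $\pi$ and $\pi^{-1}$ have Lipschitz constant $\rho^{-O(1)}$.

Write $\pi(w)=\pi(0)+M\varphi(w)$, where $M$ is linear and $\varphi(w)=w/(1+\langle n,w\rangle)$. Then $\|M\|,\|M^{-1}\|\le\rho^{-O(1)}$. The denominator is positive on the triangle, so $|n|\le1/r_0$. Hence $\varphi$ is uniformly Lipschitz on $|w|\le r_0/2$, and the image of this disk contains $|w|\le r_0/3$.

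Fix a regular polygon in the latter disk with very many sides. By Theorem 1 there are absolute constants $k$ and $\eta>0$ such that every set that comes within $\eta$ of each point of $\varphi(Q^k)$ has dilation at least $1.02$.

Now let $T$ contain $P$ and have dilation at most $1+\epsilon$, where $\epsilon=\rho^C$. The points of $\pi(Q^k)$ arise from $P$ in $k+5$ rounds of crossings. Each crossing used has an angle of at least $\rho^{O(1)}$, and distance at least $\rho^{O(1)}$ from the ends of its two segments. For the first five rounds this follows from the definition of $\mu$, and for the others from the bounds on $\pi$.

As in [8], a shortest path of $T$ between $p$ and $q$ lies in an ellipse with foci $p$ and $q$, and so within $\sqrt\epsilon\,|pq|$ of the segment $pq$. Two paths that cross do so at a vertex. Each round thus multiplies the approximation error by at most $\rho^{-O(1)}$, and every point of $\pi(Q^k)$ is within $\rho^{-O(1)}\sqrt\epsilon$ of a vertex of $T$. For large $C$, the triangulation $T'=M^{-1}(T-\pi(0))$ therefore has dilation at least $1.02$.

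On the other hand, let $v_1,\dots,v_j$ be the edge vectors of a shortest path from $p$ to $q$ in $T$, and let $e$ be the unit vector along $q-p$. The Cauchy–Schwarz inequality gives
$$\sum_i\bigl|v_i-|v_i|e\bigr|=\sum_i\sqrt{2|v_i|\,(|v_i|-\langle v_i,e\rangle)}\le2\sqrt\epsilon\,|pq| .$$
Hence $\delta(T')\le1+\epsilon+2\|M\|\|M^{-1}\|\sqrt\epsilon$. This is less than $1.02$ for large $C$, a contradiction. □

For a set with integer coordinates, the points of $P^4$ have homogeneous coordinates of polynomial size. This gives the following.

**Corollary 2.** *Every non-stabilizing subset of $\{0,\dots,N\}^2$, $N\ge2$, has dilation at least $1+N^{-O(1)}$.*

The polynomial form cannot be improved. The five points $(jN,j^2)$, $0\le j\le4$, are in convex position, and the path through them has dilation $1+O(N^{-2})$.

## 5 A Triangulation of Dilation at Most 1.1

Identify the plane with $\mathbb C$. Let $\omega=e^{2\pi i/3}$, and let $\Lambda$ be the lattice of the points $(m,n):=m+ne^{\pi i/3}$. For $\lambda\in\Lambda$ and $j\in\mathbb Z/3$ we place vertices
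$$A_j(\lambda)=\lambda+\omega^j(0.21+0.009i),\qquad B_j(\lambda)=\lambda+\omega^j(0.46+0.009i).$$
The graph $G$ has six types of edges, which we name by their lengths.

| type | endpoints | length |
|---|---|---|
| $c$ | $A_j(\lambda),\ A_{j+1}(\lambda)$ | 0.36406… |
| $d$ | $A_j(\lambda),\ B_j(\lambda)$ | 0.25 |
| $e$ | $B_j(\lambda),\ A_{j+1}(\lambda+\omega^j)$ | 0.45918… |
| $E$ | $B_j(\lambda),\ A_{j+2}(\lambda+\omega^j)$ | 0.48397… |
| $f$ | $B_j(\lambda),\ B_{j+1}(\lambda+\omega^j)$ | 0.48934… |
| $F$ | $B_j(\lambda),\ B_{j+2}(\lambda+\omega^j)$ | 0.52022… |

The edges $f$ and $F$ form a slightly distorted tiling by triangles and hexagons. The other edges cut each hexagon into ten triangles. So $G$ is a plane triangulation, invariant under $\Lambda$ and under multiplication by $\omega$.

**Lemma 5.** $\delta(G)\le1.1$.

*Proof.* We show $d_G(p,q)\le1.1|pq|$ by induction on $|pq|$, which takes only finitely many values below any bound. For $|pq|<2.15$, suitable paths are listed in Table 1 of the Appendix.

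Let $|pq|\ge2.15$. Exchanging $p$ and $q$ changes the direction of $q-p$ by $60^\circ$ modulo $120^\circ$. Using the symmetries of $G$, we may therefore assume that $p\in\{A_0(0),B_0(0)\}$ and that the direction lies in
$$[82^\circ,142^\circ]\cup[202^\circ,262^\circ]\cup[322^\circ,382^\circ]. \tag{4}$$
Consider a path from $p$ to a vertex $p'$ of length $1.1\kappa|pp'|$, with $\kappa\le1$ and $|pp'|<2.15$. By the law of cosines, the condition
$$\cos\angle p'pq\ \ge\ \kappa+\frac{(1-\kappa^2)|pp'|}{4.3} \tag{5}$$
implies $|p'q|\le|pq|-\kappa|pp'|$. The induction hypothesis for $p',q$ then gives the claim. Table 2 of the Appendix provides such a path for every direction in (4). □

*Proof of Theorem 2.* We first cut out large finite pieces of $G$ without increasing the dilation. The edges of types $F$ and $f$ through the vertices $B_1(m,n)$ and $B_2(m,n+1)$, $m\in\mathbb Z$, form a horizontal zigzag chain for each $n$. These chains are pairwise disjoint.

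Define $\phi(w)=(f+F)\operatorname{Re}w+\psi(w)$. Here $\psi=-0.003$ on the vertices $B_0$, $\psi=-0.00029\ldots$ on the vertices $B_2$, and $\psi=0$ elsewhere. The value on $B_2$ is chosen so that $\phi$ increases along each chain edge by exactly its length. Along every other edge, $\phi$ changes by less than the length. For the edges $A_0B_0$ this is immediate, and all remaining edges make an angle of more than $21^\circ$ with the horizontal.

Hence a chain is the unique shortest path between any two of its vertices. So a shortest path between two vertices on one side of a chain stays on that side, the chain included. The same holds for the chains rotated by $\omega$ and $\omega^2$. Three distant chains thus enclose an arbitrarily large finite subgraph of dilation at most $1.1$.

Now let $P$ and $\eta>0$ be given. By Dirichlet's approximation theorem, there are arbitrarily large integers $N$ such that every point of $NP$ is within $\eta$ of $\Lambda$. For large $N$, the points of $NP+A_0(0)$ are therefore within $\eta$ of distinct vertices of $G$. Take a finite piece as above that contains these vertices, and move them onto the points.

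For small $\eta$ the graph remains plane. Distinct vertices were at least $1/4$ apart, so its dilation is now at most $1.1(1+8\eta)/(1-8\eta)$. Complete it to a triangulation, scale back, and let $\eta\to0$. □

## 6 Open Problems

We have confined $\Delta^*$ to the interval $[1.03,1.1]$, but its value remains unknown. We see no reason to expect either bound to be tight. It would be interesting to know whether $\Delta^*$ equals the infimum of the dilations of all periodic triangulations, and to find the best exponent in Theorem 3. The questions from [8] on computing $\Delta(P)$, and on whether the infimum is always attained, also remain open.

## 7 Appendix

### 7.1 Proof of Lemma 2

Parts 1 and 2 are trivial for sites on the $x$-axis. By symmetry, let $q=(x,y)$ with $x\ge0$ and $y>0$.

**Part 1.** A counterexample would lie in the rectangle $[0.48,0.92]\times[0,0.52]$. Take the mirror at $a$ that rises at an angle of $24^\circ$ to $ab$, and the mirror at $b$ that rises at an angle of $96^\circ$ to $ba$. Then
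$$u=2\bigl((1+x)\sin24^\circ-y\cos24^\circ\bigr),\qquad v=2\bigl((1-x)\sin96^\circ-y\cos96^\circ\bigr),$$
and $|q_aq_b|=\sqrt{u^2+uv+v^2}$. On the rectangle we have $0.25<u<2$ and $0.159<v<2$, whereas $\tau^2L/t<0.12$. The point $z$ of Lemma 1 has height
$$y-\frac{uv\,(\cos24^\circ+\cos96^\circ)}{(u+v)\tau^2}<0.52-1.2<0 .$$
The function $t(u+v)-|q_aq_b|$ is concave in $q$. At the corners $(0.92,0)$, $(0.92,0.52)$, $(0.48,0)$, $(0.48,0.52)$ it exceeds $0.1254$, $0.1250$, $0.365$, $0.149$, respectively. Since $\tau^2L<0.1219$, this contradicts Lemma 1.

**Parts 2 and 3.** Consider a site $q$ and an edge of length $\ell\in[1.84,L]$. Use coordinates, scaled by $2/\ell$, in which the edge is $ab$, and regard $q$ as a complex number. Write $s=s(q)$, $S=S(q)$ and $\gamma=\angle aqb$.

In Part 2 we have $\ell=2$. In Part 3 we take the longest side of the triangle and the opposite vertex, so that $S\le2$, and in a counterexample $s\ge0.619$. In all counterexamples to either part,
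$$\cos\gamma=\frac s{2S}+\frac{S^2-4}{2Ss}<0.68,$$
so that $\gamma>45^\circ$.

Obtain the mirrors by turning the lines $aq$ and $bq$ away from the edge through the angle $\chi=\arctan\tau$. Then $u=2S\tau/t$, $v=2s\tau/t$, and
$$q_a-q_b=-2+e^{2i\chi}(q+1)-e^{-2i\chi}(q-1)=2i\sin(2\chi)\,(q+i\tau).$$
The bounds on $u,v$ in Lemma 1 hold because $s\ge0.52$ and $S\le2.245$. The point $z$ lies on the bisector of $\angle aqb$, at distance $\frac{4Ss}{t\tau(S+s)}\sin(\frac\gamma2-\chi)$ from $q$. The bisector meets $ab$ at distance $\frac{2Ss}{S+s}\cos\frac\gamma2$. So $z$ lies beyond the edge, because $\tan\frac\gamma2>0.41>\tau(1+t^2/2)$. Lemma 1 now yields
$$\Phi(S,s):=S+s-\frac2{t^2}\,|q+i\tau|\ \le\ \frac{\tau L}\ell .$$
The right side is less than $\theta$, where $\theta=0.2468$ in Part 2 and $\theta=0.2683$ in Part 3. We show that $\Phi>\theta$ for every counterexample.

*Decreasing $S$ preserves $\Phi>\theta$.* With $\sigma=(S+s)/2$ and $\beta=(S-s)/2$ we have $y=\sqrt{\sigma^2-1}\sqrt{1-\beta^2}$, and
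$$|q+i\tau|^2=t^2\sigma^2-\bigl(\sqrt{1-\beta^2}-\tau\sqrt{\sigma^2-1}\bigr)^2 .$$
The bracket is positive, since $\sqrt{1-\beta^2}/\sqrt{\sigma^2-1}=\tan\frac\gamma2>\tau$. So $\Phi>\theta$ is equivalent to
$$\sqrt{1-\beta^2}>\tau\sqrt{\sigma^2-1}+\sqrt{t^2\sigma^2-t^4(\sigma-\theta/2)^2}.$$
The right side increases with $\sigma$ on $[1,2.14]$, which contains all values that occur. The left side decreases with $\beta$. This proves the claim.

*For fixed $S$, it suffices to check the ends of each range of $s$.* Let $S$ be one of the four values in Part 2. The inequality $\Phi>\theta$ says that
$$\Psi(s)=\tfrac14t^4(S+s-\theta)^2-\tfrac12(S^2+s^2)+1-\tau^2-2\tau y$$
is positive. By Heron's formula, $4y=HJ$ with $H^2=(S+2)^2-s^2$ and $J^2=s^2-(S-2)^2$. On the ranges in question,
$$-4y''=\frac{(S+2)^2J}{H^3}+\frac{2s^2}{HJ}+\frac{(S-2)^2H}{J^3}<0.9+1.3+0.3 .$$
Hence $\Psi''=t^4/2-1-2\tau y''<0$, and $\Psi$ is concave.

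It remains to evaluate $\Phi$, using $x=(S^2-s^2)/4$ and $y^2=s^2-(1-x)^2$.

| $S$ | 2 | 2.04 | 2.14 | 2.245 | 2.245 | 2 | 2 |
|---|---|---|---|---|---|---|---|
| $s$ | 0.52 | 0.64 | 0.95 | 1.33 | 1.95 | 0.619 | 2 |
| $\Phi>$ | 0.2494 | 0.2504 | 0.2502 | 0.2474 | 0.2485 | 0.2686 | 0.2695 |

The first five values exceed $0.2468$. They prove Part 2, since the right end of each of the first three ranges is covered by the left end of the next, by decreasing $S$. The last two values exceed $0.2683$ and prove Part 3. □

### 7.2 The paths for Lemma 5

A path is given by its endpoints and the word of its edge types.

First consider pairs that differ by a lattice vector. For the vectors $(1,0)$, $(0,1)$, $(-1,1)$, $(1,1)$, $(-1,2)$, $(-2,1)$, use

- from $A_0$: dec, edc, cdE, deEdc, edcdE, cdeEd;
- from $B_0$: ecd, fF, fF, eEdcd, fdcdF, dcdeE.

The other nonzero lattice vectors shorter than $2.15$ are multiples of these. Up to symmetry and reversal, every remaining pair has one of the five forms in Table 1.

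**Table 1.** Paths from the first vertex, at $0$, to the second vertex, at $\lambda$. Omitted pairs have distance at least $2.15$.

| $\lambda$ | $A_0\to A_1$ | $A_0\to B_0$ | $A_0\to B_1$ | $A_0\to B_2$ | $B_0\to B_1$ |
|---|---|---|---|---|---|
| (−2,2) | | eFfF | | cdeEf | |
| (−1,2) | eFfdc | edcdF | | eFf | |
| (0,2) | edcedc | dfFfF | | edce | fEedcd |
| (1,2) | | | | dfFeE | |
| (−2,1) | cdeEdc | cdeE | | cdfFf | |
| (−1,1) | cdec | eF | cdecd | cdf | fFdcd |
| (0,1) | edc | dfF | edcd | e | fdcd |
| (1,1) | dfFe | deEdcd | dfFf | deE | fFf |
| (2,1) | | | | deEfF | |
| (−2,0) | | cedce | | | |
| (−1,0) | cedc | ce | cdfF | cdFf | dcdfF |
| (0,0) | c | d | cd | cd | dcd |
| (1,0) | de | decd | df | dF | f |
| (2,0) | decde | | deEf | dEeF | eEf |
| (−1,−1) | cdFfE | cdEe | cdFfF | | |
| (0,−1) | cdE | Ef | cdF | cdecd | dcdF |
| (1,−1) | Ed | dFf | E | Edcd | F |
| (2,−1) | dEed | dEedcd | dEe | dFfF | Ee |
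| (3,−1) | | | dEeFf | | EeFf |
| (0,−2) | cdecdE | EfFf | cdEeF | | |
| (1,−2) | EfFd | Edcdf | EfF | | FfF |
| (2,−2) | Edced | dFfFf | Edce | | FeE |
| (3,−2) | | | dFfEe | | FfEe |

Among all these paths, the largest ratios of length to distance are $1.0994\ldots$ (dfF, dFf), $1.0984\ldots$ (df), $1.0980\ldots$ (dF, and cdE for the translation), $1.0976\ldots$ (ce), and $1.0967\ldots$ (dfFe). All other ratios are below $1.093$.

**Table 2.** Directions of $q-p$, in degrees, for which (5) holds. Each half of the table covers the set (4).

| $p'$ for $p=A_0(0)$ | path | directions | $p'$ for $p=B_0(0)$ | path | directions |
|---|---|---|---|---|---|
| $B_2(0,1)$ | e | 60–103.4 | $B_2(0,2)$ | fEe | 66.4–86.5 |
| $B_2(-1,2)$ | eFf | 98.5–117.7 | $A_1(0,1)$ | fdc | 83.5–104.6 |
| $A_0(-1,1)$ | cdE | 117.6–122.4 | $B_0(-1,1)$ | fF | 102.7–137.3 |
| $B_1(-1,1)$ | cdecd | 120.8–133.5 | $A_2(-1,1)$ | dcde | 137.2–158.1 |
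| $A_1(0,0)$ | c | 130–174.9 | $A_0(0,0)$ | d | 156.9–203.1 |
| $A_2(0,0)$ | c | 190–234.9 | $A_1(0,-1)$ | dcdE | 202.3–223.8 |
| $A_0(0,-1)$ | cde | 230.8–249.2 | $B_0(0,-1)$ | Ff | 222.7–257.3 |
| $B_0(0,-1)$ | Ef | 245.6–262.2 | $B_1(1,-1)$ | F | 226.2–269.1 |
| $B_1(1,-1)$ | E | 254.5–297.9 | $A_2(1,0)$ | E | 314.5–357.9 |
| $B_1(2,-1)$ | dEe | 321.5–349.4 | $B_0(1,0)$ | ecd | 350.8–369.2 |
| $B_0(0,0)$ | d | 336.9–383.1 | $A_1(1,0)$ | e | 359.6–403.4 |
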